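\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Steady inviscid limits]{Weak and strong inviscid limits of steady planar Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study vanishing viscosity limits of unforced steady Navier--Stokes flows in a bounded convex planar domain. Among bounded divergence-free fields whose first component has a positive lower bound, we prove that every smooth field is a weak limit, whether or not it solves the Euler equations, and that the strong limits are exactly the weak Euler solutions obeying Bernoulli's law.
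\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit $\nu\to0$ in the steady Navier--Stokes equations without external force,
\begin{equation}\label{NS}\tag{NS}
u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0\qquad\text{in }\Omega\subset\R^2 .
\end{equation}
The formal limit is the steady Euler system
\begin{equation}\label{E}\tag{E}
\nabla\cdot(u\otimes u)+\nabla p=0,\qquad \nabla\cdot u=0 .
\end{equation}
System \eqref{E} has a very large set of solutions, many of them discontinuous. The problem of determining the limits of steady viscous flows goes back to Prandtl \cite{Pr} and appears in Yudovich's list \cite{Yu}. It contains two questions. Which solutions of \eqref{E} are strong limits of solutions of \eqref{NS}? If solutions of \eqref{NS} are merely bounded, must their weak limit solve \eqref{E}?

Closed streamlines impose a severe restriction: by the theorem of Prandtl and Batchelor \cite{Pr,Ba}, the limiting vorticity is constant in an eddy. Gui, Xie and Xu \cite{GXX} recently proved that a $C^2$ Euler flow tangent to the boundary of a bounded simply connected domain is a limit of viscous flows in $L^\infty_\loc\cap H^1_\loc$ if and only if its vorticity is constant. They also treat periodic channels. They leave open the study of weak convergence, and of less regular limits such as vortex sheets. For flows that enter and leave the domain, the theory of steady Prandtl expansions produces viscous flows close to certain smooth Euler flows, see for instance \cite{GI,GZ}.

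The known positive answers to the second question use a bound on the vorticity. For steady approximate solutions of \eqref{E} with bounded energy and with vorticity bounded in $L^1$, the weak limit solves \eqref{E} by the concentration-cancellation theorem of DiPerna and Majda \cite{DM}; see also \cite{BG,Sc}, and \cite{CV} for the evolution problem. Without such a bound oscillations can persist, as in the explicit flows of Kovasznay \cite{Ko}, but the weak limit of these flows is constant and so still solves \eqref{E}. Convex integration produces many oscillating weak solutions of \eqref{E} \cite{CS}. It does not apply to \eqref{NS}, whose bounded solutions are real analytic and admit no localized perturbation.

We answer both questions for fields that cross the domain in one direction (see Theorem~\ref{t:main} and Section~\ref{s:not} for the definitions).

\begin{theorem*}
Let $\Omega$ be bounded and convex, and let $v$ be a bounded divergence-free field in $\Omega$ with $v_1\geq c>0$. If $v$ is smooth in $\overline\Omega$, then it is the weak limit of uniformly bounded solutions of \eqref{NS} with $\nu\to0$. Without any smoothness assumption, the following are equivalent:
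\begin{itemize}
\item[(i)] $v$ is a strong limit of solutions of \eqref{NS} with $\nu\to0$;
\item[(ii)] $v$ solves \eqref{E} and satisfies Bernoulli's law;
\item[(iii)] $v$ solves \eqref{E} with a pressure in $H^1_\loc$.
\end{itemize}
\end{theorem*}

Thus incompressibility is the only differential equation inherited by all weak limits. For example, $v=(1,x_1^2)$ is such a limit and does not solve \eqref{E}. We know of no earlier example in the literature of bounded, unforced, steady planar viscous flows whose limit fails to solve \eqref{E}. The second part extends the selection problem from $C^2$ flows to merely bounded ones. In particular it shows that, in this class, viscosity excludes no configuration of vortex sheets that obeys Bernoulli's law.

Both parts are proved by approximating $v$ with smooth Euler flows which can in turn be perturbed into solutions of \eqref{NS}. Because of the Prandtl--Batchelor theorem, an arbitrary smooth Euler flow will not do; in particular, compactly supported vortices cannot be used to create a Reynolds stress. We work with flows in which \emph{every} particle leaves the domain, and this requirement is the main difficulty.

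For the weak limits we stack thin jets of alternating direction along the streamlines of $v$. A strong pressure gradient turns the backward particles around, so their paths are hairpins. The distribution of the Bernoulli function among the hairpins is free, and by solving an Abel equation we use it to prescribe the width of the jets. This device is borrowed from the plasma waves of Bernstein, Greene and Kruskal \cite{BGK}. To correct the resulting approximate solution we cannot rely on inverting the linearized equation $\Delta\phi-F'(\psi)\phi=g$, whose Morse index tends to infinity. We let the vorticity function $F$ vary too, and then only need the quadratic form on area-preserving displacements. This is the form in the energy principle of \cite{BFKK}. As in the least action principle \cite{Br}, it is governed by the Hessian of the pressure, and we show that it is coercive when the pressure drops at a large exponential rate.

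The implication (i)$\Rightarrow$(ii) is a local steady form of the principle that strong compactness excludes anomalous dissipation in two dimensions \cite{LMP,DP}. The other implications use von Mises coordinates, in which a discontinuous Bernoulli function is harmless; compare \cite{CHWX}.

Section~\ref{s:not} fixes the notation and states the main Theorem, which is proved in Section~\ref{s:proof}. Section~\ref{s:com} gives some consequences and describes what remains open.

\section{Notations and statement of the result}\label{s:not}

Throughout, $\Omega\subset\R^2$ is open, bounded and convex. We set $\nabla^\perp=(\partial_2,-\partial_1)$, and for a divergence-free field we write $u=\nabla^\perp\psi$ and $\omega=\Delta\psi$. Then
\begin{equation}\label{e:acc}
u\cdot\nabla u=\nabla\tfrac12|u|^2-\omega\nabla\psi ,
\end{equation}
and in a convex domain \eqref{NS} is equivalent to $u\cdot\nabla\omega=\nu\Delta\omega$. The $L^2$ norm is denoted by $\|\cdot\|$.

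\begin{definition}
Let $u^k$ be smooth solutions of \eqref{NS} in $\Omega$ with viscosities $\nu_k\to0^+$. If $u^k\overset*\rightharpoonup v$ in $L^\infty(\Omega)$, we call $v$ a \emph{weak inviscid limit}. If $u^k\to v$ in $L^3_\loc(\Omega)$, we call $v$ a \emph{strong inviscid limit}.
\end{definition}

As in \cite{GXX} for simply connected domains, the boundary values of the viscous flows are not prescribed.

\begin{definition}
A field $v\in L^\infty(\Omega,\R^2)$ is \emph{unidirectional} if $\nabla\cdot v=0$ and $v_1\geq c$ a.e.\ for some $c>0$. A distributional solution $(v,p)\in L^\infty\times L^1_\loc$ of \eqref{E} satisfies \emph{Bernoulli's law} if
\begin{equation}\label{B}\tag{B}
\nabla\cdot\big((p+\tfrac12|v|^2)\,v\big)=0\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{definition}

\begin{theorem}\label{t:main}
Let $v$ be unidirectional.

\noindent{\rm(A)} If $v\in C^\infty(\overline\Omega)$, then $v$ is a weak inviscid limit.

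\noindent{\rm(B)} The following are equivalent:
\begin{itemize}
\item[(i)] $v$ is a strong inviscid limit;
\item[(ii)] $v$ satisfies \eqref{E} and \eqref{B} for some $p\in L^1_\loc(\Omega)$;
\item[(iii)] $v$ satisfies \eqref{E} for some $p\in H^1_\loc(\Omega)$.
\end{itemize}
In this case the viscous flows can be chosen bounded in $L^\infty(\Omega)$ and convergent in every $L^r(\Omega)$, $r<\infty$.
\end{theorem}

The proof passes through the following class of flows.

\begin{definition}
An \emph{open Euler flow} is a smooth solution $u$ of \eqref{E} in a neighbourhood of $\overline\Omega$ such that $u\cdot\nabla b>0$ on $\overline\Omega$ for some smooth function $b$.
\end{definition}

Our vorticities will be functions of $\psi$ only locally, so we need a substitute for the notation $F(\psi+\phi)$. Let $u=\nabla^\perp\psi$ be smooth and nowhere zero. A \emph{first integral} is a function or distribution $f$ with $u\cdot\nabla f=0$. Equivalently,
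\[
\nabla f=f'\,\nabla\psi,\qquad\text{where } f':=|\nabla\psi|^{-2}\,\nabla\psi\cdot\nabla f .
\]
Let $Z_t$ be the local flow of $\nabla\psi/|\nabla\psi|^2$. Since $\psi\circ Z_t=\psi+t$, this flow maps streamlines to streamlines. Hence $f\circ Z_t$ and $f'=\partial_t(f\circ Z_t)|_{t=0}$ are again first integrals. For smooth $f$ and a small function $\phi$ we put
\begin{equation}\label{e:shift}
f[\phi](x):=f\big(Z_{\phi(x)}(x)\big),\qquad\text{so that}\qquad \nabla\big(f[\phi]\big)=f'[\phi]\,\nabla(\psi+\phi).
\end{equation}

\section{Proof of the main Theorem}\label{s:proof}

The proof consists of five propositions. Part (A) follows from Propositions~\ref{p:visc} and~\ref{p:weak} by a diagonal argument. In part (B), Proposition~\ref{p:bern} gives (i)$\Rightarrow$(ii) and Proposition~\ref{p:reg} gives (ii)$\Leftrightarrow$(iii). Propositions~\ref{p:visc} and~\ref{p:strong} give (ii)$\Rightarrow$(i) and the last assertion, again by a diagonal argument.

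\subsection{Open Euler flows are inviscid limits}

\begin{proposition}\label{p:visc}
If $u$ is an open Euler flow, then for all small $\nu$ there is a smooth solution $u^\nu$ of \eqref{NS} in $\Omega$ with $\|u^\nu-u\|_{W^{1,4}(\Omega)}\leq C\nu$.
\end{proposition}

\begin{proof}
Choose a smooth convex domain $D\supset\overline\Omega$ such that $u$ is defined, and $u\cdot\nabla b>0$, near $\overline D$. We may assume $b\geq0$ and $u\cdot\nabla b\geq2$ there. The vorticity $\omega$ is a first integral. By unique continuation, each Dirichlet eigenvalue of $-\Delta+\omega'$ decreases strictly when $D$ is dilated about an interior point. After a small dilation we may therefore assume that $0$ is not an eigenvalue.

Let $\mathcal K$ be the set of $(\phi,\zeta)\in C^1(\overline D)\times C^0(\overline D)$ with $\|\zeta\|_{C^0}\leq A_1\nu$ and $\|\phi\|_{C^1}\leq A_2\nu$. Given such a pair, put $\tilde u=\nabla^\perp(\psi+\phi)$ and let $\hat\phi,\hat\zeta\in W^{2,4}\cap W^{1,4}_0(D)$ solve the linear equations
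\begin{align*}
(\Delta-\omega')\hat\phi&=\omega[\phi]-\omega-\omega'\phi+\zeta,\\
\tilde u\cdot\nabla\hat\zeta-\nu\Delta\hat\zeta&=\nu\Big(\omega'[\phi]\,(\omega[\phi]+\zeta)+\omega''[\phi]\,|\tilde u|^2\Big),
\end{align*}
see \cite[Chapter 9]{GT}. If $\nu$ is small in terms of $A_1,A_2$, the last right-hand side is bounded by $C_1\nu$, with $C_1$ independent of $A_1,A_2$, and $\tilde u\cdot\nabla b-\nu\Delta b\geq1$. The maximum principle gives $|\hat\zeta|\leq C_1\nu b$. Moreover
\[
\|\hat\phi\|_{C^1}+\|\hat\phi\|_{W^{2,4}}\leq C_2(A_1\nu+A_2^2\nu^2).
\]
Take $A_1=C_1\max b$ and $A_2=2C_2A_1$. For small $\nu$ the map $(\phi,\zeta)\mapsto(\hat\phi,\hat\zeta)$ sends $\mathcal K$ into itself. It is continuous and compact, so it has a fixed point by Schauder's theorem.

At the fixed point $\tilde\omega:=\Delta(\psi+\phi)=\omega[\phi]+\zeta$. By \eqref{e:shift} we have $\tilde u\cdot\nabla(\omega[\phi])=0$, and the right-hand side of the second equation equals $\nu\Delta(\omega[\phi])$. Hence $\tilde u\cdot\nabla\tilde\omega=\nu\Delta\tilde\omega$, and $u^\nu=\tilde u$ is smooth by elliptic regularity.
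\end{proof}

\subsection{Smooth fields are weak limits of open Euler flows}

\begin{proposition}\label{p:weak}
If $v\in C^\infty(\overline\Omega)$ is unidirectional, there are open Euler flows which converge to $v$ weakly-$*$ in $L^\infty(\Omega)$.
\end{proposition}

We first choose coordinates. Write $v=\nabla^\perp\Psi$. We may assume that $\Psi\in C^\infty(\R^2)$ and $\inf\partial_2\Psi>0$. Indeed, extend $\Psi$ to a small convex neighbourhood of $\overline\Omega$, extend $\partial_2\Psi$ to the plane with a positive lower bound, and integrate in $x_2$. By convexity the result differs from $\Psi$ near $\overline\Omega$ by a smooth function of $x_1$, which we add back.

Parametrize the line $\{\Psi=0\}$ by $s\in\R$ in the direction of $v$, and move it for a time $z$ with the complete flow of $\nabla\Psi/|\nabla\Psi|^2$. This gives global orthogonal coordinates $(s,z)$, with $z=\Psi$ and metric $a^2ds^2+W^2dz^2$, where $W=1/|v|$. Let $e,n$ be the unit vectors with $\partial_e=a^{-1}\partial_s$ and $\partial_n=W^{-1}\partial_z$. Then
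\[
\partial_ee=\kappa n,\qquad \kappa=-\frac{\partial_za}{aW},\qquad \nabla^\perp\psi=(\partial_n\psi)\,e-(\partial_e\psi)\,n .
\]
After a translation in $s$, the set $\overline\Omega$ lies in $R=\{2<s<\ell,\ |z|<\ell\}$ for some $\ell$. We put $J=[-\ell-1,\ell+1]$ and $R_1=[2,\ell]\times J$.

The profile across a pair of jets is given by an oscillator. A \emph{well} is a smooth even function $V$ which vanishes on $[-2,2]$, satisfies $V'>0$ on $(2,\infty)$ and tends to infinity. Consider the solution of $\eta''=-V'(\eta)$ with $\eta(0)=0$ and $\eta'(0)=\sqrt{2E}$. Let it perform one full oscillation and then continue until $\eta=1$. The integral of $(\eta')^2$ over this motion is
\begin{equation}\label{e:action}
\cM_V(E)=\sqrt{2E}+4\int_0^\infty\sqrt{2(E-V(\eta))_+}\,d\eta ,
\end{equation}
and its duration is $\cM_V'(E)$. Below, $\eta$ is the rescaled stream function, $-V$ the Bernoulli function and $-E$ the pressure. The pair of jets then has flux $1$, width $\cM_V'$ and momentum flux $\cM_V$.

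\begin{lemma}\label{l:base}
For every large $\Lambda$ there are a smooth function $P>0$ on $R_1$ and a smooth family of wells $V(\cdot,z)$, $z\in J$, such that $m(E,z)=\cM_{V(\cdot,z)}(E)$ satisfies
\begin{equation}\label{e:base}
\partial_Em(P,z)=W,\qquad \partial_zP=\kappa\, m(P,z)\qquad\text{in }R_1 .
\end{equation}
Moreover, with $C_0$ independent of $\Lambda$,
\begin{equation}\label{e:exp}
|\partial_sP-\Lambda P|\leq C_0P,\qquad |\partial_s^2P-\Lambda^2P|\leq C_0\Lambda P .
\end{equation}
\end{lemma}

\begin{proof}
Within this proof we modify $W>0$ and $\kappa$ outside $R_1$ so that $W=1$ and $\kappa=0$ for $s\notin[1,\ell+1]$. On $\R\times J$ we solve
\[
\partial_zP=\kappa M,\qquad M=WP-\int_{-\infty}^s(\partial_sW)P\,ds',\qquad P(s,0)=e^{\Lambda s}.
\]
For $\tilde P=e^{-\Lambda s}P$ this reads
\[
\partial_z\tilde P=\kappa W\tilde P-\kappa\int_0^\infty e^{-\Lambda\sigma}(\tilde P\,\partial_sW)(s-\sigma,z)\,d\sigma,\qquad \tilde P(s,0)=1 .
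\]
This is a linear ordinary differential equation in each space $C_b^j(\R)$, and the integral operator has norm $O(1/\Lambda)$. So $\tilde P$ exists, is smooth, and tends to $\exp\int_0^z\kappa W$ in $C^2_b$ as $\Lambda\to\infty$. This gives $P>0$ and \eqref{e:exp}.

In particular $s\mapsto P(s,z)$ is a diffeomorphism of $\R$ onto $(0,\infty)$, and we can define $m$ by $m(P,z)=M$. Let primes denote $\partial_E$. Since $\partial_sM=W\partial_sP$, we have \eqref{e:base} and $Em''=O(1/\Lambda)$. For $s\leq1$ we have $M=P=e^{\Lambda s}$. Hence $m(E,z)=E$ for $E\leq B:=e^\Lambda$, and $P>B$ on $R_1$. It remains to find wells with $\cM_V=m$ for $E\geq B$.

The Abel transform
\[
\cA f(E)=\int_0^E\frac{f(\lambda)\,d\lambda}{\sqrt{2(E-\lambda)}}
\]
satisfies $\cA^2f=\frac\pi2\int_0^Ef$. On smooth functions with $f(0)=0$ it therefore has the right inverse
\begin{equation}\label{e:abel}
\cA^{-1}f(E)=\frac2\pi\cA f'(E)=\frac{\sqrt2}{\pi}\int_0^1\frac{\sqrt E\,f'(\lambda E)}{\sqrt{1-\lambda}}\,d\lambda .
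\end{equation}
This formula shows that $(\cA^{-1}f)'>0$ whenever $f'+2Ef''>0$ everywhere. If $\Phi$ is the inverse of $V|_{(2,\infty)}$, Fubini's theorem gives $\cM_V=\cA(1+4\Phi)$.

Fix a well $V_*$ whose inverse satisfies $1+4\Phi_*=\frac{2\sqrt2}\pi\sqrt E=\cA^{-1}E$ for $E$ larger than some $E_*$. Then $d=\cM_{V_*}-E$ is the transform of a bounded function supported in $[0,E_*]$, so $|d^{(j)}|\leq C_jE^{-1/2-j}$ for $E\geq2E_*$. Take a smooth $\vartheta$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and set
\[
\hat m=m-\vartheta(E/B)\,d,\qquad \Phi=\Phi_*+\tfrac14\cA^{-1}(\hat m-E).
\]
For $E\leq B/2$ we have $\Phi=\Phi_*$. For $E\geq E_*$ we have $1+4\Phi=\cA^{-1}\hat m$. If $\Lambda$ is large, both $\hat m'$ and $\hat m'+2E\hat m''$ are at least $\frac12\min W$. Hence $\Phi'>0$ and $\Phi\to\infty$, so $\Phi$ defines a smooth family of wells. Finally $\cM_V=d+\hat m$, which equals $m$ for $E\geq B$.
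\end{proof}

We next build approximate solutions of any order. A family of smooth functions on $R$ is $O_*(\e^j)$ if all its derivatives $\partial_s^i(\e\partial_z)^l$ are $O(\e^j)$ as $\e\to0$. The constants may depend on $i$, $l$, $\Lambda$ and on the integer $N$ below.

\begin{lemma}\label{l:app}
For every $N\geq2$ and small $\e$ there are smooth functions $\psi,H,F$ on $R$ such that $\nabla H=F\nabla\psi$, $\nabla^\perp\psi\cdot\nabla F=0$, $H\leq C\e$ and
\begin{equation}\label{e:app}
\psi=z+O_*(\e),\qquad r:=\Delta\psi-F=O_*(\e^N),\qquad \Pi:=\tfrac12|\nabla\psi|^2-H=P+O_*(\e).
\end{equation}
\end{lemma}

\begin{proof}
In the layer between $z$ and $z+\e$ we look for a stream function whose value at $(s,z+\e t)$ is $z+\e\eta(s,z,t)$. Consider formal series
\[
\mathbf P=P+\sum_{j\geq1}\e^jP_j(s,z),\qquad \mathbf V=V+\sum_{j\geq1}\e^jV_j(\eta,z),
\]
with $V_j$ even in $\eta$ and zero for $|\eta|\leq2$. They determine a formal series $\eta=\sum\e^j\eta_j$ through
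\begin{equation}\label{e:cell}
\begin{gathered}
\frac1{aW}\Big[\partial_t(aq)+\e^2\partial_s\Big(\frac Wa\partial_s\eta\Big)\Big]+\partial_\eta\mathbf V(\eta,z)=0,\qquad q=\frac{\partial_t\eta}W,\\
\eta|_{t=0}=0,\qquad q|_{t=0}=\sqrt{2\mathbf P(s,z)},
\end{gathered}
\end{equation}
where $a,W$ are evaluated at $(s,z+\e t)$ and expanded in $\e$. Indeed, $\eta_0$ is the oscillator with energy $P$ at time $Wt$, and each further $\eta_j$ solves a linear initial value problem in $t$. We claim that $P_j,V_j$ can be chosen so that
\begin{equation}\label{e:match}
\eta|_{t=1}=1,\qquad q|_{t=1}=\sqrt{2\mathbf P(s,z+\e)}.
\end{equation}
Computing $\partial_t(\frac12q^2+\mathbf V)$ from \eqref{e:cell}, we see that the second condition can be replaced by
\begin{equation}\label{e:match2}
\frac{\mathbf P(s,z+\e)-\mathbf P(s,z)}\e=\int_0^1\Big[\kappa Wq^2-\e\,\frac qa\,\partial_s\Big(\frac Wa\partial_s\eta\Big)\Big]dt .
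\end{equation}

The oscillator moves freely near $\eta=1$. Therefore, for $\e=0$ and for an energy $\tilde E$ and a well $\tilde V$ close to $P$ and $V$,
\[
\eta|_{t=1}=1+\sqrt{2\tilde E}\,\big(W-\cM'_{\tilde V}(\tilde E)\big),\qquad
\int_0^1Wq^2\,dt=\cM_{\tilde V}(\tilde E)+2\tilde E\big(W-\cM'_{\tilde V}(\tilde E)\big).
\]
So \eqref{e:base} says that the first condition in \eqref{e:match} and condition \eqref{e:match2} hold at order $0$. At order $j\geq1$ the unknowns $P_j,V_j$ enter only through $\partial_zP_j$ and the linearization of these two expressions. By \eqref{e:action}, the derivative of $\cM_V$ in the direction $V_j$ is
\begin{equation}\label{e:mu}
\mu=-4\,\cA\big((V_j\circ\Phi)\,\Phi'\big).
\end{equation}
The conditions at order $j$ thus take the form
\[
m''(P,z)P_j+\mu'(P,z)=g_1,\qquad \partial_zP_j-\kappa\big(WP_j+\mu(P,z)\big)=g_2,
\]
where $g_1,g_2\in C^\infty(R_1)$ are determined by lower orders. Since $m''(P,z)\partial_sP=\partial_sW$, the first one holds if
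\begin{equation}\label{e:mu2}
\mu(P(s,z),z)=\int_2^s\big(g_1\partial_sP-P_j\partial_sW\big)\,ds' .
\end{equation}
The second one then becomes a linear ordinary differential equation for $z\mapsto P_j(\cdot,z)$ in each space $C^i([2,\ell])$, which we solve with $P_j(\cdot,0)=0$. As $\partial_sP>0$, formula \eqref{e:mu2} defines $\mu(\cdot,z)$ on the range of $P(\cdot,z)$. We extend $\mu$ smoothly so that it vanishes near $E=0$, and obtain $V_j$ from \eqref{e:mu} and \eqref{e:abel}. It is smooth and vanishes near $[-2,2]$. The claim follows.

Fix $t_0>0$ so small that $|\eta_0|<\frac12$ for $|t|\leq t_0$. For such $t$ the formal series $\eta(s,z,1+t)-1$ and $\eta(s,z+\e,t)$ solve the same equation, with no potential term. By \eqref{e:match} they have the same initial data, so they coincide.

Let $\eta^N,V^N$ be the truncations at order $\e^N$, and let $z_k=k\e$. The functions
\[
\psi_k=z_k+\e\,\eta^N(s,z_k,t),\qquad t=(z-z_k)/\e\in[-t_0,1+t_0],
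\]
agree on their overlaps up to $O_*(\e^{N+2})$. We glue them into $\psi$ with a partition of unity at scale $\e$. For $z_k\leq z\leq z_{k+1}$ we put
\[
H=-V^N\Big(\frac{\psi-z_k}\e,z_k\Big),\qquad F=-\frac1\e\,\partial_\eta V^N\Big(\frac{\psi-z_k}\e,z_k\Big).
\]
Both vanish on the overlaps, so they are smooth. The assertions follow from \eqref{e:cell}, from $V\geq0$, and from the conservation of energy for $\eta_0$.
\end{proof}

Write $u=\nabla^\perp\psi=qe+wn$, so that $q=O_*(1)$ and $w=O_*(\e)$, and let a dot denote $u\cdot\nabla$. From now on $c_0,C_0$ denote positive constants that depend only on the coordinates, while $c,C$ may depend on $\Lambda$ and $N$. By \eqref{e:acc},
\begin{equation}\label{e:udot}
\dot u=\nabla\Pi-r\nabla\psi .
\end{equation}
On the other hand $\dot u\cdot e=\dot q+O_*(\e)$ and $\dot u\cdot n=\kappa q^2+O_*(\e)$. Together with \eqref{e:exp} and \eqref{e:app} this gives, for large $\Lambda$ and small $\e$,
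\begin{gather}
\dot q\geq c_0\Lambda P,\qquad |u|\leq2\sqrt P,\qquad |\nabla\Pi|\leq C_0\Lambda P,\qquad \partial_e\partial_e\Pi\geq0,\label{e:facts}\\
\partial_n\Pi=\kappa q^2+\e\rho,\qquad \rho=O_*(1).\label{e:normal}
\end{gather}
Since $\dot q=q\,\partial_eq+(w/\e)\,\e\partial_nq$, the first inequality implies
\begin{equation}\label{e:nostag}
|q|+|w|/\e\geq c .
\end{equation}
In particular $|u|\geq c\e$, and $F'$ is well defined. The next lemma is the key estimate.

\begin{lemma}\label{l:coer}
If $\Lambda$ is large enough, then for every $N\geq2$ and all small $\e$,
\[
Q(\phi):=\int_R|\nabla\phi|^2+F'\phi^2\,dx\geq c\,\e^2\|\phi\|_{H^1}^2\qquad\text{whenever }\phi=u\cdot\nabla\chi,\quad\chi\in C_c^\infty(R).
\]
\end{lemma}

\begin{proof}
Let $\xi=\nabla^\perp\chi=\alpha e+\beta n$ and $A=Du$. Then $\phi=-\xi\cdot\nabla\psi$, $\nabla^\perp\phi=\dot\xi-A\xi$ and $D\dot u=\dot A+A^2$. Integrating by parts and using $\omega=F+r$,
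\[
\begin{split}
\int|\dot\xi|^2+\xi\cdot(D\dot u)\xi&=\int(\dot\xi-A\xi)\cdot(\dot\xi-A^T\xi)\\
&=\int|\nabla\phi|^2+\omega\,\xi\cdot\nabla\phi=Q(\phi)-\int\phi\,\xi\cdot\nabla r .
\end{split}
\]
By \eqref{e:udot} it follows that
\begin{equation}\label{e:jacobi}
Q(\phi)=\|\dot\xi\|^2+\int D^2\Pi(\xi,\xi)+O(\e)\|\xi\|^2 .
\end{equation}

For a Lipschitz function $G$ we have $\int G'(q)\,\dot q\,|\xi|^2=-2\int G(q)\,\xi\cdot\dot\xi$. We take first $G(q)=q$, and then its truncation at $\pm\delta$. By \eqref{e:facts},
\begin{equation}\label{e:hardy}
\|\sqrt P\,\xi\|\leq\frac{C_0}\Lambda\|\dot\xi\|,\qquad \int_{\{|q|<\delta\}}|\xi|^2\leq C\delta\,\|\dot\xi\|^2 .
\end{equation}
In particular $\|\xi\|\leq C\|\dot\xi\|$ and $\|\dot\beta\|\leq C_0\|\dot\xi\|$.

In the frame $(e,n)$,
\[
D^2\Pi(\xi,\xi)\geq\alpha^2\partial_e\partial_e\Pi+2\alpha\beta\,\partial_e\partial_n\Pi+\beta^2\partial_n\partial_n\Pi-C_0|\nabla\Pi||\xi|^2 .
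\]
We drop the first term and integrate the next two by parts, using that $\nabla\cdot\xi=0$ implies
\begin{equation}\label{e:div}
|\partial_e\alpha+\partial_n\beta|\leq C_0|\xi| .
\end{equation}
With the notation $I(\sigma)=\int\sigma\,\alpha\,\partial_e\beta$, we obtain from \eqref{e:facts} and \eqref{e:hardy}
\begin{equation}\label{e:hess}
\int D^2\Pi(\xi,\xi)\geq-2I(\partial_n\Pi)-C_0\Lambda\|\sqrt P\xi\|^2\geq-2I(\partial_n\Pi)-\frac{C_0}\Lambda\|\dot\xi\|^2 .
\end{equation}

By \eqref{e:div}, $q\,\partial_e\beta=\dot\beta-w\partial_n\beta=\dot\beta+w\partial_e\alpha+O(\e|\xi|)$. Integrating $\alpha\partial_e\alpha$ by parts, we find for every $\gamma=O_*(1)$
\begin{equation}\label{e:Iq}
I(\gamma q)=\int\gamma\alpha\dot\beta+O(\e)\|\xi\|^2 .
\end{equation}
The choice $\gamma=\kappa q$ gives $|I(\kappa q^2)|\leq(C_0\Lambda^{-1}+C\e)\|\dot\xi\|^2$.

It remains to treat the term $\e\rho$ in \eqref{e:normal}. Take $\vartheta\in C_c^\infty(-1,1)$ equal to $1$ near $0$ and, for small $\delta$, write
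\[
\e\rho=\e\gamma_1q+\gamma_2w,\qquad \gamma_1=\big(1-\vartheta(q/\delta)\big)\frac\rho q,\qquad \gamma_2=\vartheta(q/\delta)\frac{\e\rho}w .
\]
By \eqref{e:nostag}, both $\gamma_1$ and $\gamma_2$ are $O_*(1)$, with constants depending on $\delta$. So \eqref{e:Iq} gives $|I(\e\gamma_1q)|\leq C_\delta\,\e\|\dot\xi\|^2$. Next, up to errors bounded by $C_\delta\,\e\|\xi\|^2$,
\[
I(\gamma_2w)\simeq-\int\gamma_2w\,\beta\,\partial_e\alpha\simeq\int\gamma_2\beta\,w\partial_n\beta
=\int\gamma_2\beta\dot\beta+\frac12\int\nabla\cdot(\gamma_2qe)\,\beta^2 .
\]
The functions $\gamma_2$ and $\nabla\cdot(\gamma_2qe)$ are supported in $\{|q|<\delta\}$ and are bounded independently of $\delta$ and $\e$. By \eqref{e:hardy}, the right-hand side is at most $C\sqrt\delta\,\|\dot\xi\|^2$ in absolute value.

Inserting these bounds in \eqref{e:hess} and \eqref{e:jacobi},
\[
Q(\phi)\geq\big(1-C_0\Lambda^{-1}-C\sqrt\delta-C_\delta\,\e\big)\|\dot\xi\|^2 .
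\]
We choose $\Lambda$, then $\delta$, then $\e$, so that the bracket is at least $\frac12$. Finally $\|\phi\|_{H^1}\leq C\e^{-1}\|\dot\xi\|$, because $|A|\leq C/\e$.
\end{proof}

We fix such a $\Lambda$, and convex open sets $\Omega\subset\subset\Omega_1\subset\subset\Omega_2\subset\subset R$. A quantity is \emph{moderate} if it is $O(\e^{-K})$ with an exponent $K$ independent of $N$. By \eqref{e:app} and \eqref{e:nostag}, the field $\nabla\psi/|\nabla\psi|^2$ is $O(\e^{-1})$, its gradient is $O(\e^{-3})$, and each of its derivatives is moderate. Hence, for $|t|\leq\e^3$ and on compact subsets of $R$, the map $Z_t$ moves points by $O(\e^2)$ and each of its derivatives is moderate. Each derivative of $F$ and $F'$ is moderate as well. Put $L=\Delta-F'$.

\begin{lemma}\label{l:inv}
There is a linear map $g\mapsto(\phi,f)$ from $L^2(\Omega_1)$ to $H^2(\Omega_1)\times C^1(\overline{\Omega_2})$, of moderate norm, such that $f$ is a smooth first integral of $u$ in $\Omega_2$ and $L\phi-f=g$ in $\Omega_1$.
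\end{lemma}

\begin{proof}
Extend $g$ by zero. Let $X$ be the closure in $H^1_0(R)$ of $\{u\cdot\nabla\chi:\chi\in C_c^\infty(R)\}$. By Lemma~\ref{l:coer} and the Lax--Milgram theorem there is a unique $\phi_0\in X$ such that $f_0=L\phi_0-g$ annihilates $X$, and $\|\phi_0\|_{H^1}\leq C\e^{-2}\|g\|$. Thus $f_0$ is a first integral, and its $H^{-1}$ norm is at most a moderate multiple of $\|g\|$.

Let $\theta_\delta$ be a standard mollifier on $\R$, with $\delta\leq\e^3$, and set
\[
f=\int\theta_\delta(t)\,f_0\circ Z_t\,dt .
\]
This is a first integral, so $\nabla f=f'\nabla\psi$, and $f'$ is given by the same formula with $-\theta_\delta'$ in place of $\theta_\delta$. Iterating and using Sobolev's embedding, we see that $f$ is smooth. If $\delta$ is a fixed power of $\e$, then $\|f\|_{C^1(\overline{\Omega_2})}$ is at most a moderate multiple of $\|g\|$.

Fix $\vartheta\in C_c^\infty(R)$ equal to $1$ on $\Omega_2$, and let $\phi_1=(\Delta-1)^{-1}\big(\vartheta(f_0-f)\big)$ in $\R^2$. Since $\partial_t(f_0\circ Z_t)=f_0'\circ Z_t$,
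\[
\|\phi_1\|\leq C\|\vartheta(f_0-f)\|_{H^{-2}}\leq C\delta\e^{-K}\|g\|
\]
with $K$ independent of $N$ and $\delta$. For $\phi=\phi_0-\phi_1$ we get
\[
L\phi-f=g+(F'-1)\phi_1\qquad\text{in }\Omega_2 .
\]
We take for $\delta$ a power of $\e$, independent of $N$, so large that $g\mapsto(F'-1)\phi_1$ has norm at most $\frac12$ on $L^2(\Omega_1)$. Interior elliptic estimates bound $\|\phi\|_{H^2(\Omega_1)}$ by a moderate multiple of $\|g\|$. A Neumann series removes the term $(F'-1)\phi_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weak}]
We look for $g$ such that the pair $(\phi,f)$ of Lemma~\ref{l:inv} solves
\begin{equation}\label{e:exact}
\Delta(\psi+\phi)=(F+f)[\phi]\qquad\text{in }\Omega_1 .
\end{equation}
This equation reads $g=-r+\mathcal N(g)$, where
\[
\mathcal N(g)=\big(F[\phi]-F-F'\phi\big)+\big(f[\phi]-f\big).
\]
Recall that $H^2(\Omega_1)\subset L^\infty(\Omega_1)$. So there is $K$, independent of $N$, such that for $\|g\|,\|\tilde g\|\leq\e^K$ the map $\mathcal N$ is defined and
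\[
\|\mathcal N(g)-\mathcal N(\tilde g)\|_{L^\infty}\leq\e^{-K}\big(\|g\|+\|\tilde g\|\big)\|g-\tilde g\| .
\]
For $N\geq K+2$ and small $\e$, the map $g\mapsto-r+\mathcal N(g)$ is a contraction of the ball $\{\|g\|\leq\e^{N-1}\}$. At its fixed point $g$, $f$, $\phi$ and $\Delta\phi$ are all bounded in $L^\infty(\Omega_1)$ by a moderate multiple of $\e^N$. If $N$ is large enough, then $|\phi|+|\nabla\phi|\leq\e^2$ near $\overline\Omega$.

By \eqref{e:exact} and elliptic regularity, $\phi$ is smooth in $\Omega_1$. By \eqref{e:shift}, the field $u_\e=\nabla^\perp(\psi+\phi)$ transports its vorticity, so it solves \eqref{E}. It is open with $b=q$, because $u_\e\cdot\nabla q\geq c_0\Lambda P-C\e>0$ on $\overline\Omega$. Finally, the fields $u_\e$ are uniformly bounded in $\Omega$ and $\psi+\phi\to z=\Psi$ uniformly. Hence $u_\e\overset*\rightharpoonup v$.
\end{proof}

\subsection{Strong convergence implies Bernoulli's law}

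This implication does not use the sign of $v_1$ or the boundedness of $v$.

\begin{proposition}\label{p:bern}
Every strong inviscid limit $v$ satisfies \eqref{E} and \eqref{B} for some $p\in L^{3/2}_\loc(\Omega)$.
\end{proposition}

\begin{proof}
All bounds and limits are local in $\Omega$. By \eqref{NS} the gradients $\nabla p^k$ converge in $\mathcal D'$, so after adding constants $p^k\to p$ in $\mathcal D'$, and $(v,p)$ solves \eqref{E}. On a small disc $p^k$ is the sum of a singular integral of $u^k\otimes u^k$ and a harmonic function. Hence $p^k\to p$ in $L^{3/2}$. For $H^k=p^k+\frac12|u^k|^2$ we have
\begin{equation}\label{e:energy}
\nabla\cdot(H^ku^k)=u^k\cdot\nu_k\Delta u^k=\nu_k\Delta\tfrac12|u^k|^2-\nu_k|\nabla u^k|^2 .
\end{equation}
Testing with a cutoff shows that $\zeta_k=\sqrt{\nu_k}\,\omega^k$ is bounded in $L^2$.

The function $G(\zeta)=(1+\zeta^2)^{2/3}$ satisfies $G''\geq\frac49(1+\zeta^2)^{-1/3}$, and $G(\zeta_k)$ is bounded in $L^{3/2}$. For $0\leq\vartheta\in C_c^\infty(\Omega)$ the vorticity equation gives
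\[
\nu_k\int\vartheta\,G''(\zeta_k)|\nabla\zeta_k|^2=\int G(\zeta_k)\big(u^k\cdot\nabla\vartheta+\nu_k\Delta\vartheta\big)\leq C .
\]
So $\sqrt{\nu_k}\,(1+\zeta_k^2)^{-1/6}\nabla\zeta_k$ is bounded in $L^2$, while $(1+\zeta_k^2)^{1/6}$ is bounded in $L^6$. By H\"older's inequality, $\nu_k\Delta u^k=\sqrt{\nu_k}\,\nabla^\perp\zeta_k$ is bounded in $L^{3/2}$. It tends to $0$ in $\mathcal D'$, hence weakly in $L^{3/2}$. As $u^k$ converges strongly in $L^3$, the first equality in \eqref{e:energy} yields \eqref{B} in the limit.
\end{proof}

\subsection{Bernoulli's law is equivalent to regularity of the pressure}

\begin{proposition}\label{p:reg}
Let $v$ be unidirectional and solve \eqref{E} with $p\in L^1_\loc(\Omega)$. Then \eqref{B} holds if and only if $p\in H^1_\loc(\Omega)$.
\end{proposition}

In the rest of this section $(s,z)=T(x)=(x_1,\Psi(x))$ are the von Mises coordinates of $v=\nabla^\perp\Psi$. The map $T$ is a locally bi-Lipschitz homeomorphism of $\Omega$ onto an open set $\Sigma$. Its inverse is $(s,Y(s,z))$, with $\partial_sY=v_2/v_1$ and $\partial_zY=1/v_1$. For locally integrable $U$ and $g$, changing variables in the weak formulation shows that $\nabla\cdot U=g$ in $\Omega$ if and only if
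\begin{equation}\label{e:piola}
\partial_s(U_1\partial_zY)+\partial_z(U_2-U_1\partial_sY)=g\,\partial_zY\qquad\text{in }\Sigma .
\end{equation}
With $h=p+\frac12|v|^2$, Bernoulli's law becomes $\partial_sh=0$. The second component of the momentum equation becomes $\partial_sv_2+\partial_zp=0$, that is,
\begin{equation}\label{e:mises}
\partial_s\big(\cL_\tau(\nabla Y)\big)+\partial_z\big(\cL_\sigma(\nabla Y)+h\big)=0,\qquad \cL(\tau,\sigma)=\frac{1+\tau^2}{2\sigma}.
\end{equation}
The Hessian of $\cL$ is positive definite for $\sigma>0$. If $c$ is the lower bound of $v_1$, then $\nabla Y$ takes values in the compact set
\[
S=\Big\{(\tau,\sigma):\ \sigma>0,\quad|\tau|\leq1+\frac{\|v\|_{L^\infty}}c,\quad \frac{c^2}2\leq\frac{1+\tau^2}{\sigma^2}\leq2\|v\|_{L^\infty}^2\Big\}.
\]
We modify $\cL$ outside a closed disc of the half-plane $\{\sigma>0\}$ that contains a neighbourhood of $S$, so that it becomes smooth and uniformly convex on $\R^2$, with bounded Hessian. To do so, multiply it by a cutoff and add a large multiple of a suitable radial convex function vanishing on the disc. We keep the name $\cL$.

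\begin{lemma}\label{l:meyers}
There is $\gamma>2$ with the following property. Let $Y\in H^1(\Sigma')$ solve \eqref{e:mises} in an open set $\Sigma'$, with $h\in L^\infty(\Sigma')$ and $\partial_sh=0$. Then $\tau=\partial_sY$ and $p=\cL_\sigma(\nabla Y)+h$ satisfy
\[
\|\nabla\tau\|_{L^\gamma(\Sigma'')}+\|\nabla p\|_{L^\gamma(\Sigma'')}\leq C\|\nabla Y\|_{L^2(\Sigma')}\qquad\text{for }\Sigma''\subset\subset\Sigma',
\]
with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Since $\partial_sh=0$, the difference quotients of $Y$ in $s$ solve homogeneous linear equations in divergence form, with ellipticity constants depending only on $\cL$. By the estimates of Caccioppoli and Meyers \cite{Me}, the interior $W^{1,\gamma}$ norm of such a solution is bounded by its $L^2$ norm, for some $\gamma>2$ depending only on these constants. This bounds $\nabla\tau=\partial_s\nabla Y$. Then $\partial_sp=D\cL_\sigma(\nabla Y)\cdot\nabla\tau$, and $\partial_zp=-D\cL_\tau(\nabla Y)\cdot\nabla\tau$ by \eqref{e:mises}.
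\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reg}]
Assume \eqref{B}. In a small rectangle of $\Sigma$ we have $h=h(z)$. If $\vartheta(s)$ is a test function with integral $1$, then $\int\vartheta p\,ds$ is Lipschitz in $z$, because $\partial_zp=-\partial_sv_2$. So $h=\int\vartheta(p+\frac12|v|^2)\,ds$ is locally bounded. Lemma~\ref{l:meyers} gives $p\in W^{1,\gamma}_\loc$ in $\Sigma$, hence in $\Omega$.

Conversely, let $p\in H^1_\loc(\Omega)$. Formula \eqref{e:piola} with $U=v_iv$ gives $\partial_sv=-\nabla_xp/v_1\in L^2_\loc(\Sigma)$. By the chain rule $\partial_s\frac12|v|^2=-v\cdot\nabla_xp/v_1=-\partial_sp$, which is \eqref{B}.
\end{proof}

\subsection{Bernoulli's law implies strong approximation by open Euler flows}

\begin{proposition}\label{p:strong}
If $v$ is unidirectional and satisfies \eqref{E} and \eqref{B}, there are open Euler flows which are bounded in $L^\infty(\Omega)$ and converge to $v$ in $L^2(\Omega)$.
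\end{proposition}

\begin{proof}
Let $\Omega'\subset\subset\Omega''\subset\subset\Omega$ be convex, and let $T(\Omega'')\subset\subset\Sigma'\subset\subset\Sigma$. The mollifications $h_k$ of $h$ satisfy $\partial_sh_k=0$ in $\Sigma'$. Let $Y_k$ minimize $\int_{\Sigma'}\cL(\nabla\tilde Y)+h_k\partial_z\tilde Y$ over $\tilde Y\in Y+H^1_0(\Sigma')$. It solves \eqref{e:mises} with $h_k$ in place of $h$, and it is smooth in $\Sigma'$ by the De Giorgi and Schauder estimates \cite{GT}. Testing both equations with $Y_k-Y$ gives
\[
\|Y_k-Y\|_{H^1}\leq C\|h_k-h\|\to0 .
\]
By Lemma~\ref{l:meyers} and Morrey's embedding, $\tau_k=\partial_sY_k$ and $p_k=\cL_\sigma(\nabla Y_k)+h_k$ converge locally uniformly to the continuous functions $\tau$ and $p$.

We claim that $\nabla Y_k\in S$ on $T(\Omega'')$ for large $k$. The function $h_k-p_k$ differs from the mollification of $h-p=\frac12|v|^2$ by a uniformly small amount. So if $\sigma_k>0$ is defined by $(1+\tau_k^2)/\sigma_k^2=2(h_k-p_k)$, then $(\tau_k,\sigma_k)\in S$. Therefore
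\[
\cL_\sigma(\tau_k,\sigma_k)=p_k-h_k=\cL_\sigma(\tau_k,\partial_zY_k).
\]
Strict convexity gives $\partial_zY_k=\sigma_k$, which proves the claim.

On $T(\Omega'')$ the functions $Y_k$ are thus uniformly Lipschitz, increase in $z$ at a uniform rate, and converge locally uniformly to $Y$. Inverting them in $z$, we obtain smooth functions $\psi_k$ near $\overline{\Omega'}$ which converge uniformly to $\Psi$. The fields $u_k=\nabla^\perp\psi_k$ have a positive first component and satisfy $|u_k|^2\leq2\|v\|_{L^\infty}^2$. By \eqref{e:piola}, the vector $u_k\cdot\nabla u_k+\nabla p_k$ has zero second component and is orthogonal to $u_k$. Hence it vanishes, and $u_k$ solves \eqref{E}.

We have $u_k\rightharpoonup v$ in $L^2(\Omega')$, and for $\vartheta\in C_c(\Omega')$
\[
\int\vartheta|u_k|^2\,dx=\int_{T(\Omega'')}\vartheta(s,Y_k)\,\frac{1+\tau_k^2}{\partial_zY_k}\,ds\,dz\longrightarrow\int\vartheta|v|^2\,dx .
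\]
So the convergence is strong. Finally, assume $0\in\Omega$ and take $\Omega'=\lambda\Omega$ with $\lambda<1$. The fields $u_k(\lambda x)$ are open Euler flows, with $b=x_1$, and we conclude by letting $k\to\infty$ and then $\lambda\to1$.
\end{proof}

\section{Consequences and further comments}\label{s:com}

\subsection{The defect in the weak limit}
For $v=(1,x_1^2)$ we have $v\cdot\nabla\Delta\Psi=-2$, so this weak inviscid limit solves \eqref{E} on no open set. The failure is not caused by anomalous dissipation. In the diagonal argument the viscosity can be taken as small as we wish, so by Proposition~\ref{p:visc} we can arrange that $\nu_k\int_\Omega|\nabla u^k|^2\to0$.

The assumption $v_1\geq c$ enters part (A) only through the coordinates $(s,z)$. These exist whenever $\Psi\in C^\infty(\R^2)$ and $\inf|\nabla\Psi|>0$, since the flow of $\nabla\Psi/|\nabla\Psi|^2$ then identifies $\R^2$ with $\{\Psi=0\}\times\R$. Hence every smooth divergence-free field on the plane with $\inf|v|>0$ is a weak inviscid limit in every disc.

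\subsection{Vortex sheets}
Condition (iii) puts no restriction on the regularity of the speed across streamlines. For example, let $\overline\Omega\subset\{x_2>0\}$ and $v=U(|x|)\,(x_2,-x_1)/|x|$, where $U$ is any measurable function bounded between two positive constants. The pressure is Lipschitz, so $v$ is a strong inviscid limit. Its vortex sheets may be dense, and its vorticity need not be a measure.

\subsection{Smooth flows without stagnation points}
For smooth Euler flows, the sign condition on the first component can be dropped.

\begin{proposition}
A smooth solution $u$ of \eqref{E} near $\overline\Omega$ with no zero in $\overline\Omega$ is open, and hence is a uniform limit of solutions of \eqref{NS}.
\end{proposition}

\begin{proof}
Cut $u$ off away from $\overline\Omega$ and let $X_t$ be its flow. No forward orbit stays in $\overline\Omega$. Otherwise the Poincar\'e--Bendixson theorem would give a closed orbit in $\overline\Omega$, which would enclose a zero of $u$. So for each $x\in\overline\Omega$ there are $t_*>0$ and $0\leq g\in C_c^\infty(\R^2)$ such that $g(x)>0$ and $g\circ X_{-t_*}=0$ on $\overline\Omega$. The function $b=\int_0^{t_*}g\circ X_{-t}\,dt$ satisfies $u\cdot\nabla b=g$ on $\overline\Omega$. By compactness, a finite sum of such functions has the required property.
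\end{proof}

\subsection{Remaining questions}
The boundary values of our viscous flows depend on $\nu$, and we do not know whether the weak limit can fail to solve \eqref{E} when they are fixed. The $L^\infty$ bound in part (A) depends on derivatives of $v$, so the proof does not reach all bounded unidirectional fields. Finally, Theorem~\ref{t:main} says nothing about limits with closed streamlines, where the Prandtl--Batchelor constraint is an additional obstruction.

\end{document}
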